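# Exactly Strategy-Proof Pseudo-Markets with Priorities

Claude

*Autonomous unpublished manuscript*

## Abstract

Course allocation mechanisms based on competitive equilibrium are fair, efficient, and respectful of priorities, but they are strategy-proof only in the large. We construct a lottery over deterministic strategy-proof mechanisms whose every outcome is an equilibrium with common prices and almost equal budgets. Preferences over schedules are arbitrary. For a fixed schedule size and number of priority levels, the market-clearing error averages $1/\varepsilon$ seats per course, up to logarithmic factors, with probability $1-\varepsilon$. A second version never over-enrolls a course. With $N$ students and a fixed set of courses, it leaves $O(\sqrt N)$ positively priced seats empty in expectation. No strategy-proof mechanism can improve on the orders $1/\varepsilon$ and $\sqrt N$. With strict priorities, an error linear in $N$ is unavoidable.

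## 1 Introduction

A university that rations course seats must rely on what students say about their preferences. It would like to respect its priorities, avoid large inequalities among similar students, leave no gains from trade, and assure every student that honesty is safe. The last goal conflicts with the others. Efficiency, strategy-proofness, and non-bossiness force a sequential dictatorship (Pápai 2001). When students take several courses, no stable mechanism is strategy-proof (Roth 1985).

Budish (2011) responded by relaxing both feasibility and incentives. His approximate competitive equilibrium from equal incomes (A-CEEI) lets students buy schedules with almost equal budgets of artificial money and tolerates a small market-clearing error. Kornbluth and Kushnir (2024) extended it to the coarse priorities of undergraduate registration. Both mechanisms are *strategy-proof in the large* (Azevedo and Budish 2019): against independent draws from a fixed distribution of reports, the gain from lying vanishes as the market grows. This gives no protection at a particular profile of a finite market. Indeed, Budish et al. (2023) find simple profitable misreports in A-CEEI on real data.

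In this paper, we show that the relaxation of incentives can be removed, and we determine the cost of removing it. Our mechanisms draw a lottery that may be published before registration. For every draw, truthful reporting is a dominant strategy. For every draw and profile, the outcome is a pseudo-market equilibrium, with one price system for all students and almost equal budgets. It therefore has the stability, efficiency, and fairness properties established by Kornbluth and Kushnir, with no student excepted. The whole cost appears in the market-clearing error.

Our first theorem bounds this error in every finite market. Suppose there are $M$ courses, $R$ priority levels, and at most $k$ courses in a schedule. With probability $1-\varepsilon$, the total error is at most $\mathrm{poly}(k)\,MR/\varepsilon$ seats, up to logarithmic factors. Our second theorem treats capacities as hard constraints. It gives a mechanism that never over-enrolls a course and, for fixed $M$ and $R$, has expected error $O(\sqrt N)$. With a single priority level, both theorems give strategy-proof versions of A-CEEI.

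Our third theorem shows that the rates are essentially optimal among all strategy-proof mechanisms, whether or not they use prices. The dependence on $1/\varepsilon$ is necessary, as is the dependence on $R$, and the expected error is of order at least $\sqrt N$. Hence coarse priorities are what make the positive results possible.

The construction computes each student's prices from the reports of the others. This secures incentives, but different students may then face very different prices, because equilibrium prices can jump. We connect every candidate equilibrium to the *closed market*, in which nothing is affordable, by a sequence of small price changes. When the reports approach a point at which the selected equilibrium would change, prices move back along this sequence. Students then disagree by at most one step, and the steps are chosen so that such disagreement is consistent with a common price.

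**Literature review.** Pseudo-markets originate with Hylland and Zeckhauser (1979), and He et al. (2018) added priority-specific prices. We use the price parameterization of Kornbluth and Kushnir (2024). Nguyen and Vohra (2018) obtain stability under complementarities by adjusting capacities, without a dominant-strategy guarantee.

The closest work is by Nguyen, Teytelboym, and Vardi. Their 2025 paper rounds the reported distribution of types to a random grid and computes an equilibrium with random budgets for the rounded economy. Truthful reporting is then dominant for all students with probability tending to one. We borrow their random grid and random budgets for Theorem 2, and we deal with the remaining event, in which a student can change the selected grid point. Their 2023 paper learns prices from an initial sample. It obtains group strategy-proofness up to one object and bounds envy outside the sample.

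Differential privacy gives approximate truthfulness in matching (Kannan et al. 2015) and in equilibrium selection (Cummings et al. 2015). Nissim, Smorodinsky, and Tennenholtz (2012) make such guarantees exact by occasionally imposing outcomes that punish lies. We cannot do so, since every outcome must be an equilibrium.

Several tools come from elsewhere. These are pricing from the other agents' reports (Segal 2003), consensus by random rounding (Goldberg and Hartline 2003), selection by noisy scores (McSherry and Talwar 2007; Miller, Peng, and Xu 2013), and measuring how far the data are from changing an output (Dwork and Lei 2009). Smoothing across the boundaries of a random partition also appears in Lee and Naor (2005). The new ingredients are the routes to the closed market, the lemma that merges adjacent prices, and the lower-bound markets.

Section 2 sets out the model. Section 3 presents the mechanisms, Section 4 gives the lower bounds, and Section 5 discusses limitations. Proofs are in the Appendix.

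## 2 Environment

A market has the following components.

- There are $N\ge2$ students and $M$ courses. Course $c$ has capacity $q_c\in\{0,\dots,N\}$.
- A *schedule* is a set of at most $k$ courses, where $k\ge2$. We identify it with its indicator vector.
- Each student has an arbitrary strict preference over schedules. A *profile* $v$ lists these preferences.
- Student $s$ has a publicly known priority $r_{s,c}\in\{1,\dots,R\}$ in course $c$. Larger numbers are better, and ties are allowed.

An allocation $x$ gives a schedule $x_s$ to each student. We write $\nu_c=\sum_s x_{s,c}$ for the enrollment of course $c$. The allocation is *feasible* under capacities $q'$ if $\nu\le q'$. A course is *available* to $s$ if it has a vacant seat under $q'$ or enrolls a student of lower priority.

A feasible allocation is *stable* under $q'$ if each student holds her favorite schedule among those formed from courses that she holds or that are available to her. This is equivalent to individual rationality together with the absence of blocks by a student and a set of courses.

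**Definition 1.** The **instability** of $x$ is the smallest value of $\|q'-q\|_1$ over integer capacities $q'$ under which $x$ is stable. It is infinite if there is no such $q'$.

A mechanism maps profiles to lotteries over allocations. It is *strategy-proof* if each student's lottery under truthful reporting first-order stochastically dominates her lottery under any other report, whatever the others report. It is *universally strategy-proof* if it is a lottery over deterministic strategy-proof mechanisms. Our constructions have the second, stronger property. Our lower bounds assume only the first.

Fix a budget inequality $\beta\in(0,1/k]$. Prices are parameterized by $t\in\mathcal T=[0,2R]^M$. A student of priority $r$ pays

$$p_{c,r}(t)=\max\{t_c-2(r-1),\,0\}$$

for course $c$. For a student with priority vector $\rho$, schedule $X$ costs $P_\rho(X;t)=\sum_{c\in X}p_{c,\rho_c}(t)$. Her *menu* at budget $b$ consists of the schedules that cost at most $b$. Her demand $d_s(t,b)$ is her favorite schedule in the menu.

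When $t_c=2R$, nobody with a budget of at most $1+\beta$ can afford $c$. We call $\bar t=(2R,\dots,2R)$ the *closed market*.

**Definition 2.** An allocation $x$ is a **pseudo-market equilibrium** at $t\in\mathcal T$ if there are budgets $b_s\in[1,1+\beta]$ with $x_s=d_s(t,b_s)$ for every $s$. Its **error** is

$$\sum_{c:\,t_c>0}|\nu_c-q_c|+\sum_{c:\,t_c=0}\max\{\nu_c-q_c,0\}.$$

This is the equilibrium notion of Kornbluth and Kushnir (2024), with the error counted in seats. Their Euclidean bound of $\sqrt{kM/2}$ gives at most $M\sqrt{k/2}$ seats. The next lemma is essentially their Theorems 2–4, which extend results of Budish (2011).

**Lemma 1 (Equilibrium Properties).** *Let $x$ be a pseudo-market equilibrium at $t$. Set $q'_c=\nu_c$ if $t_c>0$ and $q'_c=\max\{\nu_c,q_c\}$ otherwise.*

1. *(Stability) The allocation is stable under $q'$. Hence its instability is at most its error.*
2. *(Efficiency) Any allocation that is feasible under $q'$ and Pareto dominates $x$ enrolls fewer students of priority at least $r$ in some course, for some $r\ge2$. If $R=1$, then $x$ is Pareto efficient under $q'$.*
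3. *(Fairness) If $s$ has weakly higher priority than $s'$ in every course of $x_{s'}$, then $s$ weakly prefers $x_s$ to $x_{s'}$ with at most one course removed.*

The empty allocation is an equilibrium at $\bar t$, so these properties are valuable only together with a bound on the error.

## 3 Strategy-Proof Pseudo-Markets

A student whose menu does not depend on her report cannot gain by lying. Unless prices ignore all reports, menus of this kind will sometimes be computed from different price vectors. Even a small difference can destroy efficiency.

**Example 1.** Two students have budget $b$ and the same priorities, and each wants one course. Student 1 prefers $B$ to $A$ and faces prices $(p_A,p_B)=(b-\delta,b+\delta)$. Student 2 prefers $A$ to $B$ and faces $(b+\delta,b-\delta)$. Each receives her second choice, and they would like to trade, however small $\delta>0$ is.

The problem is that the two price vectors order the schedules differently. The following condition rules this out.

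**Definition 3.** Points $t,t'\in\mathcal T$ are **linked** if two conditions hold. First, every $p_{c,r}$ is affine on the segment between them. Second, for every priority vector $\rho$, no difference between two of the functions $1$, $1+\beta$, and $P_\rho(X;\cdot)$, where $X$ ranges over schedules, is positive at one end and negative at the other.

**Lemma 2 (Merging Prices).** *Let $t$ and $t'$ be linked, and let all budgets lie in $[1,1+\beta)$. If each student receives her demand at either $t$ or $t'$, the allocation is a pseudo-market equilibrium at $(t+t')/2$.*

The supporting budgets may differ from the original ones, but they remain in $[1,1+\beta]$.

### 3.1 Route Mechanisms

A *route* is a sequence $t_0,t_1,\dots$ in $\mathcal T$ that starts at $t_0=\bar t$ and whose consecutive points are linked.

**Definition 4.** A **route mechanism** fixes budgets $b_s\in[1,1+\beta)$ and a countable set $\Omega$ of candidates. Each candidate $\omega$ has a route $(t^\omega_\ell)_{\ell\ge0}$ and a real-valued *score* $h_\omega(v)$. The scores satisfy two conditions:

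- (H1) At each profile, at most one score is positive.
- (H2) Changing one report changes each score by at most $1/2$.

Given reports $v$, the mechanism treats each student $s$ as follows.

1. Replace her report by a fixed default preference, obtaining the profile $v^{-s}$.
2. If some $\omega$ has $h_\omega(v^{-s})\ge1$, she faces the point of route $\omega$ with index $\lfloor h_\omega(v^{-s})\rfloor$. Otherwise she faces $\bar t$.
3. Assign her reported demand at that point with budget $b_s$.

**Lemma 3 (Strategy-Proofness).** *Every route mechanism is strategy-proof, and all its outcomes are pseudo-market equilibria. If no score is positive at $v$, the allocation is empty. If $h_\omega(v)>0$, every student faces $t^\omega_\ell$ or $t^\omega_{\ell+1}$, where $\ell=\max\{0,\lfloor h_\omega(v)-\tfrac12\rfloor\}$.*

We call this index $\ell$ the *position* of the market. It remains to choose routes and random scores so that the position is usually near the end of a route that leads to market-clearing prices.

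### 3.2 Market Clearing

**Theorem 1 (Finite Markets).** *Fix a market and $\varepsilon\in(0,1)$, and let*

$$\Lambda=\log_2\frac{NR(M+1)^k}{\beta\varepsilon}.$$

*There is a universally strategy-proof mechanism whose every outcome is a pseudo-market equilibrium and whose error, at every profile, is at most*

$$C\,\frac{k^3M\,\Lambda(\Lambda+R)}{\varepsilon}$$

*with probability at least $1-\varepsilon$. Here $C$ is an absolute constant.*

The bound holds for all capacities and preferences. Like the bound for the manipulable mechanism, it is linear in the number of courses, here up to logarithms. The main step of the proof shows that every point of a fine price grid has a route whose length is logarithmic in the fineness of the grid. The route rounds the point to successively coarser dyadic grids.

These short routes can pass through prices at which courses are heavily over-enrolled. Our second construction avoids this.

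**Theorem 2 (Exact Feasibility).** *For every market there is a universally strategy-proof mechanism whose every outcome is a pseudo-market equilibrium that is feasible under $q$. At every profile, its expected error is at most $C'\sqrt N$, where $C'$ depends only on $M$, $R$, $k$, and $\beta$.*

Here the error is the number of empty seats in positively priced courses. Raising prices directly does not give a feasible route, since students who leave one course may overfill another. Instead, we withhold seats from every course and follow a path of equilibria as the withheld seats are released. Browder's fixed point theorem supplies the path.

The withheld seats absorb the disagreement among students. Steps can therefore be long when many seats are withheld, so the market is unlikely to be at a wasteful position.

## 4 The Cost of Strategy-Proofness

The following bounds concern instability. By Lemma 1, they also apply to the error of any mechanism that selects pseudo-market equilibria.

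**Theorem 3 (Lower Bounds).** *In each case below, there are capacities and priorities for which the conclusion holds for every strategy-proof mechanism. In (a) and (b), $n$ is any positive integer.*

- *(a) Let $k\ge2$, $M\ge3$, $R\ge4$, and $N\ge36n$. At some profile, instability is at least $n$ with probability at least $1/(4n+1)$.*
- *(b) Suppose in addition that $R\ge4n+2$ and that every outcome of the mechanism has finite instability. At some profile, instability is at least $n$ with probability at least $1/2$.*
- *(c) Let $k\ge29$, $M\ge30$, and $R\ge4$, and let $N$ be sufficiently large. At some profile, expected instability is at least $c_*\sqrt N$, where $c_*>0$ is an absolute constant. This remains true if instability is truncated at $N$.*

Part (a) shows that an error bound holding with probability $1-\varepsilon$ must be of order at least $\min\{N,1/\varepsilon\}$ for small $\varepsilon$. It also shows that every strategy-proof mechanism, deterministic or not, has some outcome whose instability is at least linear in $N$. Thus neither the lottery nor the occasional poor outcome can be eliminated.

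Part (b) shows that the linear dependence on $R$ in Theorem 1 is necessary. Its proof permits fully strict priorities, in which case the expected error is linear in $N$. Conversely, for fixed $M$, $k$, and $\beta$, optimizing $\varepsilon$ in Theorem 1 gives expected error $O(\sqrt{NR}\log N)$. The error per student can therefore vanish when $R=o(N/\log^2N)$, but not when $R$ is proportional to $N$.

Part (c) matches Theorem 2. For fixed $k\ge29$, $M\ge30$, and $R\ge4$, the best achievable worst-case expected error is $\Theta(\sqrt N)$. This order is the same whether we require ordinary or universal strategy-proofness, and whether or not we allow over-enrollment.

## 5 Discussion

Competitive equilibrium from almost equal incomes is compatible with dominant-strategy incentives in finite markets, even with complementarities and priorities. For coarse priorities, the cost is a market-clearing error that becomes negligible relative to the number of students.

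These results are not yet a registration system. The mechanisms search over exponentially many candidates, and computing an ordinary A-CEEI is already PPAD-complete (Othman, Papadimitriou, and Rubinstein 2016). The constant in Theorem 2 is very large. Even Theorem 1 is uninformative at the class sizes in the data of Kornbluth and Kushnir, so we report no simulations. The incentive guarantee covers individual students and not coalitions.

Three questions remain. Our lower bounds use priorities, so better rates may be possible when $R=1$. Theorem 1 controls the average error across courses, and a comparable bound for each course would be useful. Finally, we do not know whether the constant in Theorem 2 can be made polynomial in $M$.

## Appendix: Proofs

Throughout, $K\le(M+1)^k$ is the number of schedules, and $\operatorname{clip}$ denotes coordinatewise projection onto $\mathcal T$.

**Proof of Lemma 1.** Under $q'$, a course with a vacant seat has $t_c=0$. If a student of priority $r$ holds $c$, she pays less than $2$. Then $t_c<2r$, and $c$ is free at every higher level. Every course available to a student is therefore free for her, which gives stability. Also, $\|q'-q\|_1$ equals the error.

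For efficiency, let $\nu_{c,r}$ count the enrolled students of priority at least $r$. Total expenditure in any allocation equals

$$\sum_c\Big(p_{c,1}\,\nu_{c,1}-\sum_{r\ge2}(p_{c,r-1}-p_{c,r})\,\nu_{c,r}\Big).$$

A Pareto improvement strictly increases expenditure, because each student whose schedule changes exceeds her budget. Feasibility under $q'$ prevents $\nu_{c,1}$ from rising when $p_{c,1}>0$. Since prices are nonincreasing in $r$, some $\nu_{c,r}$ with $r\ge2$ must fall.

For fairness, suppose $x_{s'}$ is nonempty and remove the course for which $s'$ pays most. The remainder costs her at most $(1-1/k)(1+\beta)\le1$. It costs $s$ no more, so $s$ can afford it. ∎

**Proof of Lemma 2.** Let $t^*$ be the midpoint. A weak inequality between two of the functions in Definition 3 that holds at $t^*$ also holds at both ends, because their difference is affine and does not change sign.

Consider a student with priority vector $\rho$ and budget $b$ who faces $u\in\{t,t'\}$. Let $\mathcal B$ be her menu, and set

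$$b^*=\max\Big\{1,\ \max_{X\in\mathcal B}P_\rho(X;t^*)\Big\}.$$

A schedule that costs at least $1+\beta$ at $t^*$ costs at least $1+\beta>b$ at $u$. Hence $b^*\le1+\beta$.

Every schedule in $\mathcal B$ is affordable at $(t^*,b^*)$. Conversely, suppose $Y$ is affordable there. At $t^*$, it costs at most $1$ or at most as much as some $X\in\mathcal B$. The same comparison holds at $u$, so $Y\in\mathcal B$. Her menu, and hence her demand, is unchanged. ∎

**Proof of Lemma 3.** A student's menu does not depend on her report, so the mechanism is strategy-proof.

If $h_{\omega'}(v^{-s})\ge1$, then $h_{\omega'}(v)>0$ by (H2). Thus all students face $\bar t$ when no score is positive at $v$. If $h_\omega(v)>0$, then (H1) implies that no other route is used. Student $s$ then faces the point of route $\omega$ with index $\max\{0,\lfloor h_\omega(v^{-s})\rfloor\}$. By (H2), this index is $\ell$ or $\ell+1$, and Lemma 2 applies. ∎

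**Proof of Theorem 1.** Let $J$ be the least integer such that $\eta=2^{-J}\le\beta/(kKN)$. The candidates are the grid points $\Omega=\mathcal T\cap\eta\mathbb Z^M$. Put

$$G=|\Omega|,\qquad L=k(k+1)(J+2R).$$

Then $J=O(\Lambda)$, $\log(G/\varepsilon)=O(M\Lambda)$, and $L=O(k^2(\Lambda+R))$.

*Step 1: each candidate has a route that reaches it within $L$ steps.* Starting from $\omega$, round all coordinates up to multiples of $2\eta$, then to multiples of $4\eta$, and so on until they are integers. Next, repeatedly add $1$ to every coordinate below $2R$. This reaches $\bar t$ in at most $J+2R$ moves.

Each move has the form $u+\lambda\delta z$, where $\lambda\in[0,1]$, $z\in\{0,1\}^M$, $\delta=2^{-i}$ for some integer $i\ge0$, and $u\in\delta\mathbb Z^M$. No coordinate crosses an even integer in the interior of a move, so all prices are affine along it. Every schedule cost, and also the constant $1$, has the form $\delta(a+l\lambda)$ with $a\in\mathbb Z$ and $l\in\{0,\dots,k\}$.

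Consequently, a nonconstant difference in Definition 3 can vanish only when $l\lambda$ or $l\lambda-(1+\beta)/\delta$ is an integer for some $l\in\{1,\dots,k\}$. At most $k(k+1)$ values of $\lambda\in[0,1)$ have this property, and $0$ is one of them. Cutting the move at these values gives at most $k(k+1)$ pieces with linked endpoints.

Reverse the whole sequence and repeat $\omega$ forever. This is the route of $\omega$.

*Step 2: some candidate has a small error.* Draw the budgets independently and uniformly from $[1,1+\beta)$. Let $D(t)=\sum_s d_s(t,b_s)$, and let $e(t,v)$ be the error when all students face $t$.

Call a student *sensitive* on a cube of the grid if her menu is not constant on that cube. Each schedule cost varies by at most $k\eta$ on a cube, so she is sensitive with probability at most $Kk\eta/\beta\le1/N$. These events are independent across students.

Let $m=\lceil\log_2(6G/\varepsilon)\rceil$. A given cube has at least $m$ sensitive students with probability at most $\binom Nm N^{-m}\le2^{1-m}$. Thus, with probability at least $1-\varepsilon/3$, every cube has fewer than $m$. Suppose this event occurs.

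For $t\in\mathcal T$, let $\hat t$ round each coordinate independently to an adjacent grid value, preserving its mean. The function $\widetilde D(t)=\mathbb E\,D(\hat t)$ is continuous. By Brouwer's theorem, some $t$ satisfies

$$t=\operatorname{clip}\big(t+\widetilde D(t)-q\big).$$

Since $\widetilde D_c(t)=0$ when $t_c=2R$, it follows that $\widetilde D_c(t)\le q_c$ for all $c$, with equality when $t_c>0$.

Take any $\omega$ in the support of $\hat t$. Then $\omega_c>0$ implies $t_c>0$, and the support lies in a single cube. Therefore

$$e(\omega,v)\le\|D(\omega)-\widetilde D(t)\|_1\le2km.$$

*Step 3: scores.* Draw independent exponential variables $\xi_\omega$ with mean $\sigma=3(4L+2)/\varepsilon$. Define

$$a_\omega(v)=\xi_\omega-\frac{e(\omega,v)}{2k},\qquad h_\omega(v)=\frac14\Big(a_\omega(v)-\max_{\omega'\ne\omega}a_{\omega'}(v)\Big).$$

One report changes each $e(\omega,v)$ by at most $2k$, so (H1) and (H2) hold for every draw. Lemma 3 gives universal strategy-proofness and the equilibrium property.

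Fix $v$. Conditional on the budgets and all other exponential variables, $h_\omega>0$ means that $\xi_\omega$ exceeds some threshold $z$. For every real $z$ and every $w\ge0$,

$$\Pr(\xi_\omega>z+w)\ge e^{-w/\sigma}\Pr(\xi_\omega>z).$$

Almost surely, exactly one score is positive. Taking $w=4L+2$ and summing over $\omega$ shows that this score is at least $L+\frac12$ with probability at least $1-\varepsilon/3$. In that event the position is at least $L$, so all students face the winning candidate itself.

Finally, $\max_\omega\xi_\omega\le\sigma\ln(3G/\varepsilon)$ with probability at least $1-\varepsilon/3$. When all three events occur, comparing the winner with the candidate from Step 2 bounds the error by

$$2km+2k\sigma\ln(3G/\varepsilon)=O\big(k^3M\Lambda(\Lambda+R)/\varepsilon\big).\qquad∎$$

**Proof of Theorem 2.** Constants in this proof depend only on $M$, $R$, $k$, and $\beta$. We use two published results.

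- *Browder (1960).* If $F:\mathcal T\times[a,a']\to\mathcal T$ is continuous, then $\{(t,\theta):F(t,\theta)=t\}$ has a connected component that meets both $\theta=a$ and $\theta=a'$.
- *The Dvoretzky–Kiefer–Wolfowitz inequality (Massart 1990).* The empirical distribution function of $n$ independent draws differs from the true one by more than $z$ in the supremum norm with probability at most $2e^{-2nz^2}$.

*Step 1: scores.* A *type* is a priority vector together with a preference. Let $\mathcal V$ be the finite set of types. Draw budgets independently and uniformly from $[1,1+\beta)$.

Let $y_\tau$ count the students of reported type $\tau$, and let $y_\tau(I)$ count those among them whose budgets lie in an interval $I\subseteq[1,1+\beta]$. Put

$$y_0=\max_\tau\sup_I\big|y_\tau(I)-y_\tau|I|/\beta\big|.$$

One report changes each $y_i$, $i\in\mathcal V\cup\{0\}$, by at most $1$. At a fixed profile, the inequality above gives $\mathbb E\,y_0=O(\sqrt N)$.

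Let $\sigma=\sqrt N$, and draw independent shifts $\xi_i$ uniformly from $[0,\sigma)$. The candidates are the vectors $\omega\in\{-1,0,1,\dots\}^{\mathcal V\cup\{0\}}$, with scores

$$h_\omega(v)=\frac12\min_i\min\big\{y_i-\xi_i-\sigma\omega_i,\ \ \xi_i+\sigma(\omega_i+1)-y_i\big\}.$$

Conditions (H1) and (H2) hold, and almost surely one score is positive.

If $h_\omega(v)>0$, then $0<y_i-\sigma\omega_i<2\sigma$ for every $i$. Set $\bar y_\tau=\sigma\max\{\omega_\tau,0\}$ and $\Delta=\sigma(\omega_0+4)$. A positive score then implies

$$y_0\le\Delta\le y_0+4\sigma,\qquad \big|y_\tau(I)-\bar y_\tau|I|/\beta\big|\le\Delta\quad\text{for all }\tau,I.\tag{A1}$$

*Step 2: a reference economy.* Fix $\omega$. Let $\bar D(t)$ be the demand of an economy with mass $\bar y_\tau$ of each type $\tau$ and budgets uniform on $[1,1+\beta]$. Suppressing the type's priority vector, the fraction of that type that demands $X$ is

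$$\frac1\beta\Big[\min\big\{1+\beta,\ \min_{Y\succ X}P(Y;t)\big\}-\max\{1,P(X;t)\}\Big]^+.\tag{A2}$$

In particular, $\bar D$ is continuous.

Divide $\mathcal T$ into boxes on which all prices are affine. Subdivide each box by the zero sets of the differences in Definition 3 that are nonconstant on it. This covers $\mathcal T$ with a constant number of compact convex polytopes, which we call *regions*. Any two points of a region are linked. By (A2), $\bar D$ is affine on each region.

Suppose $h_\omega(v)>0$ and each actual student faces $t$ or $t'$. We claim that, with $A=2|\mathcal V|Kk/\beta$,

$$|\nu_c-\bar D_c(t)|\le A\big(\Delta+N\|t-t'\|_\infty\big)\quad\text{for every }c.\tag{A3}$$

The budgets at which a type demands a given schedule form an interval. If everyone faced $t$, then (A1) would bound the left side by $|\mathcal V|K\Delta$.

The menu of a type-$\tau$ student differs between $t$ and $t'$ only if her budget lies in one of $K$ intervals of length at most $k\|t-t'\|_\infty$. There are at most $K(y_\tau k\|t-t'\|_\infty/\beta+y_0)$ such students. Summing over types proves (A3).

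*Step 3: a feasible route.* Let $\theta_*=2A\Delta$. If $\theta_*\ge N+1$, let the route stay at $\bar t$, and put $L=0$ and $\theta_\ell=\theta_*$ for all $\ell$. Otherwise, consider the set $Z$ of points $(t,\theta)\in\mathcal T\times[\theta_*,N+1]$ with

$$t=\operatorname{clip}\big(t+\bar D(t)-q+\theta\mathbf 1\big).$$

A point lies in $Z$ exactly when every course satisfies one of three conditions:

- *Free:* $t_c=0$ and $\bar D_c(t)\le q_c-\theta$.
- *Binding:* $\bar D_c(t)=q_c-\theta$.
- *Closed:* $t_c=2R$ and $q_c\le\theta$.

Choosing a region and one condition for each course defines a compact convex *piece* of $Z$. The number of pieces is at most a constant $B$. At $\theta=N+1$, the only solution is $t=\bar t$.

By Browder's theorem, the component of $Z$ containing $(\bar t,N+1)$ also contains a point with $\theta=\theta_*$. This component is a finite union of compact convex pieces, so the intersection graph of those pieces is connected. Hence a polygonal path joins the two points, with at most $B$ segments and each segment inside one piece.

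Walk along this path from $(t_0,\theta_0)=(\bar t,N+1)$. From $(t_\ell,\theta_\ell)$, advance until $t$ has moved by $\theta_\ell/(2AN)$ in the supremum norm or the current segment ends, whichever happens first. The walk finishes after finitely many steps $L$, with $\theta_L=\theta_*$. Repeat the last point thereafter. Consecutive points share a piece, so $(t_\ell)$ is a route. It does not depend on the shifts.

Each segment has length at most $2R$ in $t$ and contains at most one shortened step. Therefore

$$\sum_{\ell<L}\theta_\ell\le B\,(4ARN+N+1)=O(N).\tag{A4}$$

Suppose $h_\omega(v)>0$ and the position is $\ell$. By Lemma 3 and (A3),

$$|\nu_c-\bar D_c(t_\ell)|\le A\Delta+\theta_\ell/2\le\theta_\ell.$$

Consider the conditions that define the piece shared by points $\ell$ and $\ell+1$. A free course has $\nu_c\le q_c$ and price zero at the midpoint. A binding course has $q_c-2\theta_\ell\le\nu_c\le q_c$. A closed course has $\nu_c=0$ and $q_c\le\theta_\ell$.

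Thus the outcome is feasible and its error is at most $2M\theta_\ell$. Both conclusions also hold for the route that stays at $\bar t$. When no score is positive, the allocation is empty and hence feasible.

*Step 4: expected error.* Fix the profile and the budgets. As the shifts vary, at most $2^{|\mathcal V|+1}$ candidates can have a positive score.

For one such $\omega$, a positive score and position $\ell$ together confine $h_\omega$ to an interval of length at most $3/2$. One of the $2(|\mathcal V|+1)$ terms in its definition must then lie in a given interval of length $3$. Each term is uniform on an interval of length $\sigma$, so this has probability at most $6(|\mathcal V|+1)/\sigma$.

By (A4), positions $\ell<L$ contribute $O(N/\sigma)$ to the expected error. At positions $\ell\ge L$, (A1) bounds the error by $2M\theta_*\le4MA(y_0+4\sigma)$. Taking expectations over budgets gives $O(\sqrt N)$. ∎

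**Proof of Theorem 3.** All three parts use the following market, with integer parameters $g$, $m$, and $Q\in[0,gm]$.

There is a *contested* course $c_0$ with capacity $m+Q$. There are *auxiliary* courses $c_1,\dots,c_g$, each with capacity $2m$. The students are $m$ *members* and $(2g+1)m$ *rivals*, so total capacity exceeds the number of rivals by $Q$. Rivals outrank members in $c_0$, and members outrank rivals in the auxiliary courses.

A rival ranks $\{c_1\}\succ\dots\succ\{c_g\}\succ\{c_0\}\succ\varnothing$ above all other schedules.

A member of *kind* $(i,o)$, where $1\le i,o\le g$, ranks every schedule containing $c_0$ above every schedule without it. Her favorite schedule is $\{c_0,c_1,\dots,c_{i-1}\}$. Her favorite without $c_0$ is $\{c_1,\dots,c_o\}$. She is *in* if she holds $c_0$ and *out* otherwise.

The construction needs $k\ge g$, $M\ge g+1$, and $N\ge(2g+2)m$. Any additional students rank $\varnothing$ first, and any additional courses have capacity zero.

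The schedules containing $c_0$ form an upper contour set for every kind. Strategy-proofness therefore implies:

> (SP) A member's probability of being in does not depend on which kind she reports.

**Lemma A1.** *Suppose an allocation has instability $e<m$, and let $S$ be the number of seats held by members.*

1. *A member of kind $(i,o)$ holds $i$ seats if she is in and $o$ seats if she is out.*
2. *If a member is in, so is every member with higher priority in $c_0$. This holds for any finite instability.*
3. *If some member is in, then $S\le Q+e$. If some member is out, then $S\ge Q-e$.*

*Proof.* Take capacities $q'$ that attain the instability. Every auxiliary course has more than $m$ seats, so it has a vacancy or enrolls a rival. It is therefore available to every member, which gives (1). A member to whom $c_0$ is available must be in, which gives (2).

Each rival holds at most one seat. If a member is in, then $c_0$ is available to all rivals, so all rivals are seated. This gives $S\le Q+e$.

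If a member is out, then $c_0$ is full. The auxiliary courses have fewer than $(2g+1)m$ seats in total, so some rival holds none of them. Stability then requires all of them to be full. Hence $S\ge Q-e$. ∎

In each part, the members form a low, a middle, and a high group, in increasing order of priority in $c_0$. Middle members have kind $(1,2)$, and $\mu$ denotes the number of them who are out.

*Part (a).* Take $g=2$, $Q=9n$, and $2n$ members in each group. List the low members and then the high members as $s_1,\dots,s_{4n}$. In profile $v^j$, the first $j$ of them have kind $(2,2)$ and the rest have kind $(1,1)$.

Call an outcome *good* if its instability is less than $n$. In a good outcome at $v^j$ we have $S=6n+j+\mu$, so Lemma A1 gives

$$\text{someone is in}\ \Rightarrow\ j+\mu<4n,\qquad \text{someone is out}\ \Rightarrow\ j+\mu>2n.$$

In good outcomes, all members are therefore in at $v^0$, and all are out at $v^{4n}$.

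We claim that in a good outcome at $v^j$, where $1\le j<4n$, if $s_j$ is in then so is $s_{j+1}$. If $j\le2n$, then $s_j$ is low, so $\mu=0$ and nobody is out. If $j>2n$ and the high member $s_{j+1}$ were out, then $\mu=2n$ and nobody could be in.

Let $\varepsilon$ be the largest probability of an outcome that is not good, over the profiles $v^j$. By (SP), $s_j$ is in with the same probability $\pi_j$ at $v^{j-1}$ and at $v^j$. We have shown that

$$\pi_1\ge1-\varepsilon,\qquad \pi_{j+1}\ge\pi_j-\varepsilon,\qquad \pi_{4n}\le\varepsilon.$$

Hence $\varepsilon\ge1/(4n+1)$.

*Part (b).* Refine the priorities in $c_0$ so that they strictly increase along $s_1,\dots,s_{4n}$. This uses $4n+2$ levels, and any remaining ties may also be broken. The bounds on $\pi_1$ and $\pi_{4n}$ still hold. Lemma A1(2) now gives $\pi_{j+1}\ge\pi_j$. Hence $\varepsilon\ge1/2$.

*Part (c).* Take $n\ge1296$ and $T=\lceil5\sqrt n\,\rceil$, so that $3T\le n/2$. Let $g=29$ and $Q=60n+39T$. The low and high groups have $2n$ members each, and the middle group has $26T$. The market needs at most $540n$ students.

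Low and high members are *light* or *heavy*, with the following kinds.

| Group | Light | Heavy |
|---|---|---|
| Low | $(3,2)$ | $(27,28)$ |
| High | $(1,2)$ | $(29,28)$ |

For integers $u,w$ with $|u|,|w|\le3T$, choose $n+u$ heavy low members and $n+w$ heavy high members uniformly at random. Write $j=u+w$. Expectations below include this choice and the mechanism's lottery.

Let $e$ be the instability truncated at $n$, and suppose $\mathbb E\,e\le W$ at every profile. We show that $W\ge\sqrt n/100$, which suffices on taking $n=\lfloor N/540\rfloor$.

*Step 1: incentive identities.* Let $z$ and $z'$ be the numbers of heavy and light low members who are in. Define

$$\delta_{\rm lo}=z-z'-\frac un(z+z')=\frac{n^2-u^2}{n}\Big(\frac z{n+u}-\frac{z'}{n-u}\Big).$$

Define $\delta_{\rm hi}$ in the same way for the high group, with $w$ in place of $u$. Each has absolute value at most $n$. Each vanishes when its group is entirely in or entirely out.

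Let $f_{\rm lo}(u,w)$ and $f_{\rm hi}(u,w)$ be the expected fractions of light members who are in, within the two groups. Making a uniformly chosen heavy low member light produces a uniform profile at $(u-1,w)$ with a uniformly chosen light member. The analogous statement holds for the high group. With $\gamma(u)=n/(n^2-u^2)\in[1/n,2/n]$, property (SP) therefore gives

$$\begin{aligned}\gamma(u)\,\mathbb E\,\delta_{\rm lo}&=f_{\rm lo}(u-1,w)-f_{\rm lo}(u,w),\\ \gamma(w)\,\mathbb E\,\delta_{\rm hi}&=f_{\rm hi}(u,w-1)-f_{\rm hi}(u,w).\end{aligned}\tag{A5}$$

*Step 2: stability inequalities.* When $e<n$, counting seats with Lemma A1(1) gives

$$S-Q=26j-\delta_{\rm lo}+\delta_{\rm hi}+(\mu-13T)+\zeta,\qquad|\zeta|\le2|u|+2|w|\le12T.$$

Call a group *split* if some of its members are in and some are out. By Lemma A1(2), an outcome with $e<n$ falls into exactly one of five cases:

1. All members are in.
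2. The low group is split. Then $\mu=0$ and $\delta_{\rm hi}=0$.
3. All low members are out and all high members are in.
4. The high group is split. Then $\mu=26T$ and $\delta_{\rm lo}=0$.
5. All members are out.

Now apply Lemma A1(3). In case 2, we have $\delta_{\rm lo}\le e-T$ if $j\le0$, and $\delta_{\rm lo}\ge T-e$ if $j\ge T$. In case 4, we have $\delta_{\rm hi}\le e-T$ if $j\ge0$, and $\delta_{\rm hi}\ge T-e$ if $j\le-T$.

In the other three cases, $\delta_{\rm lo}=\delta_{\rm hi}=0$. Cases 3 and 5 require $e\ge T$ if $j\le-T$. Cases 1 and 3 require $e\ge T$ if $j\ge T$.

When $e=n$, both $|\delta_{\rm lo}|$ and $|\delta_{\rm hi}|$ are at most $e$. Writing $\lambda_{\rm lo}$ and $\lambda_{\rm hi}$ for the probabilities of cases 2 and 4, we obtain

$$\begin{aligned}\mathbb E\,\delta_{\rm lo}&\le W-T\lambda_{\rm lo}\ \ (j\le0),&\qquad\mathbb E\,\delta_{\rm lo}&\ge T\lambda_{\rm lo}-W\ \ (j\ge T),\\ \mathbb E\,\delta_{\rm hi}&\le W-T\lambda_{\rm hi}\ \ (j\ge0),&\mathbb E\,\delta_{\rm hi}&\ge T\lambda_{\rm hi}-W\ \ (j\le-T).\end{aligned}\tag{A6}$$

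*Step 3: two incompatible conclusions.* Consider the $T\times T$ squares of integer points

$$\begin{aligned}\mathcal Q_-&=\{-3T<u\le-2T,\ \ 1\le w\le T\},\\ \mathcal Q_+&=\{-T\le u\le-1,\ \ 2T<w\le3T\}.\end{aligned}$$

We have $j\le-T$ on $\mathcal Q_-$ and $j\ge T$ on $\mathcal Q_+$.

Sum the first identity in (A5) over $u$, with $w$ fixed, in either square. The right side telescopes to a number in $[-1,1]$. By (A6),

$$\frac Tn\sum_u\lambda_{\rm lo}\le1+\frac{2TW}n.$$

Thus the average of $\lambda_{\rm lo}$ over either square is at most $\alpha=n/T^2+2W/T$. Summing the second identity over $w$ gives the same bound for $\lambda_{\rm hi}$.

Also, $\Pr(e\ge T)\le W/T\le\alpha$. On average over $\mathcal Q_-$, all members are therefore in with probability at least $1-3\alpha$. On average over $\mathcal Q_+$, all are out with probability at least $1-3\alpha$.

Now consider the $T$ points $(-w,w)$ with $1\le w\le T$. By (A5) and (A6), raising $u$ by one within $j\le0$ lowers $f_{\rm lo}$ by at most $2W/n$. Moving each point of $\mathcal Q_-$ to the line $j=0$ takes at most $3T$ such steps. The average of $f_{\rm lo}$ over these $T$ points is therefore at least

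$$1-3\alpha-6TW/n.$$

Similarly, raising $w$ by one within $j\ge0$ lowers $f_{\rm hi}$ by at most $2W/n$. Moving from the same $T$ points into $\mathcal Q_+$ shows that the average of $f_{\rm hi}$ over them is at most

$$3\alpha+6TW/n.$$

Finally, Lemma A1(2) gives $f_{\rm lo}\le f_{\rm hi}+\Pr(e=n)\le f_{\rm hi}+W/n$. Since $5\sqrt n\le T\le6\sqrt n$,

$$1\le6\alpha+\frac{(12T+1)W}{n}\le\frac6{25}+\frac{76\,W}{\sqrt n}.$$

Hence $W\ge\sqrt n/100$. ∎
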